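\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Bd}{\mathscr B}
\newcommand{\Ek}{\mathbf E(k)}
\newcommand{\dom}{\mathrm D}
\newcommand{\ah}{\mathbf a}
\newcommand{\bh}{\mathbf b}
\newcommand{\txi}{\widetilde\xi}
\newcommand{\Kb}{\overline K}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\newcommand{\thpart}[2]{\medskip\noindent\textnormal{\textbf{(#1) #2.}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Span}{Span}

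\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rems}[lem]{Remarks}

\title[Spectral decomposition of the linearized Boltzmann operator]
{A short proof of the spectral decomposition of the linearized Boltzmann
operator in $L^2$ spaces with polynomial and Gaussian weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ellis and Pinsky on the hard sphere
operator $\cL-iv\cdot\xi$, in the form due to Gervais, which covers both
Gaussian and polynomial weights. The fluid modes come from the implicit
function theorem, and the rest of the semigroup is controlled by the basic
energy inequality. The only estimate on the collision operator that we quote
is its spectral gap in the Gaussian space. The argument works in
$L^2(\R^d,\jp v^{2k}dv)$ for all $d\ge2$ and $k>2+d/2$, and this range of $k$
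is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}

The density $F(t,x,v)$ of a dilute gas of hard spheres in dimension $d\ge2$
solves the Boltzmann equation $\partial_tF+v\cdot\nabla_xF=Q(F,F)$, where
\begin{gather*}
Q(F,G)(v)=\int_{\R^d}\int_{\Sp^{d-1}}|v-v_*|\,(F'G'_*-FG_*)\,d\sigma\,dv_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\end{gather*}
and $F'=F(v')$, $G'_*=G(v'_*)$, $G_*=G(v_*)$. Linearizing around the
equilibrium $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and taking the Fourier transform
in $x$ leads to the operators
\[
\cL f=Q(M,f)+Q(f,M),\qquad \cL_\xi=\cL-iv\cdot\xi,\qquad \xi\in\R^d .
\]
For small $\xi$, the eigenvalue $0$ of $\cL$ splits into two acoustic modes, a
thermal mode and $d-1$ shear modes. A precise description of these modes is
the starting point of the derivation of the Navier--Stokes--Fourier system in
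\cite{BU,GT}.

\subsection{Statement of the main results}

We work in the complex Hilbert spaces $E=L^2(M^{-1/2})$ and
$\Ek=L^2(\jp v^k)$, where $\jp v=\sqrt{1+|v|^2}$ and
$\|f\|_{L^2(m)}=\|mf\|_{L^2}$. The letter $\cE$ stands for either of them, and
$\cL_\xi$ has domain $\dom(\cE)=\{f:\jp vf\in\cE\}$. We put
$\Delta_a=\{\re z>a\}$, $\txi=\xi/|\xi|$ and $c=\sqrt{1+2/d}$. The modes are
labelled by the union $\cI$ of the sets
\[
\cI_j=\{j\}\quad(j=0,\pm1),\qquad \cI_2=\{(2,1),\dots,(2,d-1)\}.
\]
For each direction $\txi$, fix any orthonormal basis
$(\txi,C_1(\txi),\dots,C_{d-1}(\txi))$ of $\R^d$. The other notations are
collected in Section~\ref{s:not}.

\begin{theo}\label{t:spec}
Let $k>k_*:=2+d/2$. For every $\xi\in\R^d$, the operator $\cL_\xi$ is closed in
$E$ and in $\Ek$. There are $\ah,\bh,r_0>0$ with the following properties.

\thpart{1}{Spectral gaps and eigenvalues} In both spaces,
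\begin{align}
\Sigma(\cL_\xi)\cap\Delta_{-\ah}
&=\{\lambda_{-1}(|\xi|),\dots,\lambda_2(|\xi|)\}\subset\Sigma_{\rm d}(\cL_\xi),
&&|\xi|\le r_0,\label{e:small}\\
\Sigma(\cL_\xi)\cap\Delta_{-\bh}&=\emptyset,&&|\xi|\ge r_0.\label{e:large}
\end{align}
The eigenvalues do not depend on the space, and
\begin{equation}\label{e:lambda}
\lambda_j(r)=\lambda_j^{(1)}r+\lambda_j^{(2)}r^2+O(r^3),\qquad
\lambda_{\pm1}^{(1)}=\pm ic,\quad\lambda_0^{(1)}=\lambda_2^{(1)}=0,\quad
\lambda_j^{(2)}<0 .
\end{equation}

\thpart{2}{Projectors} For $0<|\xi|\le r_0$ and $j=-1,\dots,2$, there are
projectors $\cP_j(\xi)\in\Bd(\Ek,E)$ such that
\begin{gather}
\cL_\xi\cP_j(\xi)=\lambda_j(|\xi|)\cP_j(\xi),\qquad
\cP_j(\xi)\cP_l(\xi)=0\quad(j\ne l),\label{e:alg}\\
\cP_j(\xi)=\cP_j^{(0)}(\txi)+|\xi|\cP_j^{(1)}(\txi)+O(|\xi|^2)
\quad\text{in }\Bd(\Ek,E),\label{e:Pexp}\\
\sum_{j=-1}^2\cP_j^{(0)}(\txi)=\Pi_{\cL,0}.\label{e:sum}
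\end{gather}
The operator $\cP_j^{(0)}(\txi)$ is a projector onto
$\Span\{e_\alpha^{(0)}(\txi):\alpha\in\cI_j\}$, where
\begin{equation}\label{e:e0}
\begin{gathered}
e_0^{(0)}(\txi)=\Big(1-\frac{|v|^2-d}2\Big)M,\qquad
e_{2,\ell}^{(0)}(\txi)=C_\ell(\txi)\cdot v\,M,\\
e_{\pm1}^{(0)}(\txi)=\Big(1\mp c\,\txi\cdot v+\frac{|v|^2-d}d\Big)M .
\end{gathered}
\end{equation}

\thpart{3}{Expression of the projectors} For $0<|\xi|\le r_0$ and
$\alpha\in\cI$, there are $e_\alpha(\xi)\in E$ and $f_\alpha(\xi)\in\Ek$ such
that
\begin{gather}
\cP_j(\xi)g=\sum_{\alpha\in\cI_j}\langle g,f_\alpha(\xi)\rangle_{\Ek}\,
e_\alpha(\xi),\qquad
\langle e_\alpha(\xi),f_\beta(\xi)\rangle_{\Ek}=\delta_{\alpha,\beta},
\label{e:repr}\\
\begin{aligned}
e_\alpha(\xi)&=e_\alpha^{(0)}(\txi)+|\xi|e_\alpha^{(1)}(\txi)+O(|\xi|^2)
&&\text{in }E,\\
f_\alpha(\xi)&=f_\alpha^{(0)}(\txi)+|\xi|f_\alpha^{(1)}(\txi)+O(|\xi|^2)
&&\text{in }\Ek.
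\end{aligned}\label{e:efexp}
\end{gather}
In \eqref{e:Pexp} and \eqref{e:efexp}, the bounds on the coefficients and on
the remainders are uniform in $\txi$.
\end{theo}

\begin{theo}\label{t:sg}
Let $k>k_*$ and let $\chi$ be the indicator function of $\{|\xi|\le r_0\}$.
Each $\cL_\xi$ generates a $C^0$-semigroup on $\cE=E$ and on $\cE=\Ek$, and
\begin{align*}
S_{\cL_\xi}(t)&=\chi(\xi)\sum_{j=-1}^2e^{t\lambda_j(|\xi|)}\cP_j(\xi)
+\cV(t,\xi)\qquad(\xi\ne0),\\
S_{\cL}(t)&=\Pi_{\cL,0}+\cV(t,0).
\end{align*}
One has $\cP_j(\xi)\cV(t,\xi)=\cV(t,\xi)\cP_j(\xi)=0$ for $0<|\xi|\le r_0$,
and there are $C>0$ and $\gamma\in(0,\ah)$ such that
\[
\|\cV(t,\xi)\|_{\Bd(\cE)}\le Ce^{-\gamma t},\qquad t\ge0,\quad\xi\in\R^d .
\]
\end{theo}

\begin{rems}
These are Theorems 1 and 2 of \cite{Ger}, with an explicit threshold $k_*$,
slightly sharper remainders and one corrected formula.
\begin{itemize}
\item The threshold is optimal. The orthogonal projector $\Pi$ of $E$ onto the
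null space of $\cL$ preserves $\int|v|^2g\,dv$. If $k\le2+d/2$, then
$|v|^2\jp v^{-k}\notin L^2$, so this linear form is unbounded for the norm of
$\Ek$. Hence $\Pi$ has no extension in $\Bd(\Ek,E)$, and point \textbf{(2)}
fails. For $d=3$ we get $k_*=7/2$, whereas the proof in \cite{Ger} gives
$1+\sqrt{73}/2\approx5.27$.
\item In \cite{Ger}, the function $e_{\pm1}^{(0)}$ is printed with
$\pm\txi\cdot v$ in place of $\mp c\,\txi\cdot v$. The correction is forced.
Apply $\Pi$ to \eqref{e:alg}, divide by $|\xi|$ and let $|\xi|\to0$. This
gives $-i\Pi(\txi\cdot v\,e_{\pm1}^{(0)})=\pm ic\,e_{\pm1}^{(0)}$, and by
\eqref{e:Lambda} below the solutions in the null space of $\cL$ are the
multiples of the function in \eqref{e:e0}.
\item The projectors do not depend on the vectors $C_\ell$. The maps
$e_\alpha$ and $f_\alpha$ are measurable if the $C_\ell$ are.
\end{itemize}
\end{rems}

\subsection{Method of proof and state of the art}

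In the Gaussian space, the result goes back to Ellis and Pinsky \cite{EP}, who
reduce the eigenproblem to a determinant equation; see also \cite{UY,YY} and,
for heavy-tailed equilibria, \cite{BKM}. Gervais \cite{Ger} reaches polynomial
weights through the splitting and the enlargement theorem of Gualdani,
Mischler and Mouhot \cite{GMM}. He treats small frequencies by Kato's reduction
process \cite{Kato}, large ones by a resolvent estimate from \cite{UY}, and
intermediate ones by compactness. The Gearhart--Pr\"uss theorem then yields
the decay. Gervais and Lods \cite{GL} later gave a more direct proof, also
built on Kato's theory and on \cite{GMM}. It covers many collision operators
that we do not consider. The papers \cite{Ger,GL} are the closest to this one.

We proceed in the opposite order: we estimate the semigroup first and read off
the spectrum at the end. There are three arguments.

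\smallskip\noindent\emph{Small frequencies.}
After division by $|\xi|$, the eigenvalue equation is nondegenerate in each
symmetry class, and the implicit function theorem gives the eigenvalues and
eigenfunctions together. The projector they define is close to $\Pi$, so
$\cL_\xi$ is coercive on its kernel. Dividing by the parameter is the
classical device of bifurcation from a simple eigenvalue \cite{CR}, and the
separation of longitudinal and transverse modes is standard in this subject.

\smallskip\noindent\emph{Frequencies $|\xi|\ge r_0$.}
Free transport moves mass out of the null space of $\cL$, because the Fourier
transform of a Gaussian decays. A solution must therefore lose a fixed
fraction of its norm in a fixed time. Comparing a damped flow with the
undamped one is an idea from control theory \cite{Har}, used for linear
Boltzmann equations in \cite{HKL}.

\smallskip\noindent\emph{Polynomial weights.}
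We keep the principle of \cite{Mou2,GMM}: write $\cL_\xi=\cA+\cB_\xi$ and use
Duhamel's formula. But our $\cA$ is simply a multiple of the indicator
function of a ball, as is customary for Fokker--Planck operators \cite{GMM},
and we do not need $\cB_\xi$ to be dissipative. One Povzner-type bound
suffices, thanks to a positivity argument in the spirit of \cite{AR}. That
bound uses the change of variables of the cancellation lemma \cite{ADVW},
obtained here by radial symmetrization as in \cite{AC}.

\smallskip
The proof thus dispenses with compactness and essential spectra, contour
integrals, Kato's reduction, high-frequency resolvent bounds, the
Gearhart--Pr\"uss theorem, and the collision estimates and enlargement theorem
of \cite{GMM}. It quotes only the classical Theorem~\ref{t:gap} and the
textbook facts in the appendix.

\subsection{Outline of the paper}

Section~\ref{s:gen} contains the bound on the collision operator and the
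splitting. The fluid modes and their projectors are constructed in
Section~\ref{s:eig}. In Section~\ref{s:dec} we prove Theorem~\ref{t:sg} and
deduce the location of the spectrum.

\subsection{Notations and definitions}\label{s:not}

We write $\Bd(X,Y)$ for the bounded operators from $X$ to $Y$, and
$\Bd(X)=\Bd(X,X)$. For a closed operator $G$, $\Sigma(G)$ is the spectrum,
$\Sigma_{\rm d}(G)$ the set of isolated eigenvalues of finite algebraic
multiplicity, $\Pi_{G,\lambda}$ the spectral projector of such an eigenvalue,
and $S_G$ the semigroup generated by $G$.

Inner products are linear in the first variable. The space $\dom(\cE)$ carries
the norm $\|\jp vf\|_\cE$. The embedding $E\subset\Ek$ is continuous and
dense. An orthogonal matrix $O$ acts unitarily on both spaces by
$(Of)(v)=f(Ov)$. It commutes with $\cL$, so that
\begin{equation}\label{e:rot}
\cL_\xi O=O\cL_{O\xi}.
\end{equation}
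Finally $\omega=|\Sp^{d-1}|$, the exponent $k>2+d/2$ is fixed, and constants
$C$ never depend on $\xi$ or $t$.

\section{General properties of the linearized operator}\label{s:gen}

Let $Q^+(F,G)=\iint|v-v_*|F'G'_*\,d\sigma\,dv_*$. It is symmetric in $F$ and
$G$, by the change $\sigma\to-\sigma$. Hence $\cL=-\nu+K$ with
\[
\nu(v)=\omega\int|v-v_*|M_*\,dv_*,\qquad
Kf=2Q^+(f,M)-\omega M\int|v-v_*|f_*\,dv_* .
\]
The function $\nu$ is comparable to $\jp v$, and $\nu\ge\omega|v|$ by Jensen's
inequality. Let $\Kb$ be defined like $K$, with a plus sign between the two
terms. It preserves positivity, and $|Kf|\le\Kb|f|$.

The next result is due to Hilbert \cite{Hil} and Grad \cite{Grad}. For all
$d\ge2$, with an explicit constant, see \cite[Theorem 1.1]{BM} or
\cite[Theorem 1.1]{Mou1}.

\begin{theo}\label{t:gap}
The operator $\cL$ with domain $\dom(E)$ is self-adjoint in $E$, with null
space $\cN=\Span\{M,v_1M,\dots,v_dM,|v|^2M\}$. Let $\Pi$ be the orthogonal
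projector onto $\cN$, and $f^\perp=f-\Pi f$. There is $\ah\in(0,1/2]$ such
that
\begin{equation}\label{e:gap}
\langle\cL f,f\rangle_E\le-2\ah\|f^\perp\|_E^2,\qquad f\in\dom(E).
\end{equation}
\end{theo}

In particular $\cL$ is an isomorphism from $\dom(E)\cap\cN^\perp$ onto
$\cN^\perp$. We denote its inverse by $\cL^{-1}$. This $\ah$ will be the
constant of Theorem~\ref{t:spec}.

\subsection{A bound on the collision operator}

\begin{lem}\label{l:K}
The operator $\Kb$ is bounded on $E$, and there is $\theta_0<1$ such that
\[
\|\Kb f\|_{\Ek}\le\theta_0\|\nu f\|_{\Ek}+C\|f\|_{\Ek},\qquad f\in\dom(\Ek).
\]
\end{lem}

\begin{proof}
We may take $f\ge0$ and test against functions $g\ge0$. Put $u=v-v_*$. Triple
integrals are taken with respect to $d\sigma\,dv_*\,dv$. They are unchanged
when $(v,v_*)$ and $(v',v'_*)$ are exchanged in the integrand; this is the
usual pre-post collisional change of variables.

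The second term of $\Kb$ is bounded on both spaces, since
$|u|\le\jp v\jp{v_*}$ and $\jp v^{1-k}\in L^2$. It remains to estimate
$2Q^+(f,M)$.

\step{1}{The Gaussian space}
This case is classical; here is an argument valid for all $d\ge2$. Let
$F=fM^{-1/2}$ and $G=gM^{-1/2}$. From $M'M'_*=MM_*$, the Cauchy--Schwarz
inequality and the exchange above,
\begin{align*}
\langle Q^+(f,M),g\rangle_E&=\iiint|u|\,(M_*M'_*)^{1/2}F'G\\
&\le\|F\|_{L^2}\|G\|_{L^2}\,\sup_v\iint|u|\,(M_*M'_*)^{1/2}\,d\sigma\,dv_* .
\end{align*}
If $n$ is a unit vector orthogonal to $v+v_*$, then
$|v'_*|\ge|u||\sigma\cdot n|/2$. Thus $\int(M'_*)^{1/2}d\sigma\le C/|u|$, and
the supremum is finite.

\step{2}{A change of variables}
For $u\neq0$, let
\[
u^+=\frac{u+|u|\sigma}2,\qquad
\kappa=\frac{|u^+|}{|u|}=\Big(\frac{1+\sigma\cdot u/|u|}2\Big)^{1/2}\in[0,1].
\]
The distribution of $\kappa$ under $d\sigma$ does not depend on $u$. Put
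$p=k-d/2$ and $J=\int\kappa^p\,d\sigma$. Since $p>2$,
\begin{equation}\label{e:J}
J<\int\kappa^2\,d\sigma=\frac\omega2 .
\end{equation}
For every measurable $h\ge0$ we have
\[
\iint\kappa^{p+d}\,h(u^+)\,d\sigma\,du=J\int h(u)\,du .
\]
Indeed, both sides are unchanged when $h$ is composed with an orthogonal
matrix, so by averaging we may assume $h$ radial. Then $h(u^+)=h(\kappa u)$,
and the identity follows by scaling. Writing
$\kappa^k=\kappa^{p/2}\kappa^{(p+d)/2}$, we deduce from the Cauchy--Schwarz
inequality that
\begin{equation}\label{e:dil}
\iint\kappa^kF(u)\,G(u^+)\,d\sigma\,du\le J\,\|F\|_{L^2}\|G\|_{L^2},
\qquad F,G\ge0.
\end{equation}

\step{3}{The polynomial space}
As $v'=v_*+u^+$, we have
$\jp{v'}\le\jp{v_*}+\kappa|u|\le\kappa\jp v+2\jp{v_*}$. So, for any
$\varepsilon>0$,
\[
\jp{v'}^k\le(1+\varepsilon)\kappa^k\jp v^k+C_\varepsilon\jp{v_*}^k .
\]
Let $\|g\|_{L^2}=1$. Then
\[
\int Q^+(f,M)\jp v^kg\,dv=\iiint|u|fM_*\jp{v'}^kg'
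\le(1+\varepsilon)Z_1+C_\varepsilon Z_2,
\]
where
\[
Z_1=\iiint\kappa^k|u|\jp v^kf\,M_*\,g',\qquad
Z_2=\iiint|u|f\,\jp{v_*}^kM_*\,g'.
\]
Applying \eqref{e:dil} for fixed $v_*$, and then $|u|\le\nu(v)/\omega+|v_*|$,
we get
\[
Z_1\le J\int M_*\,\big\||\cdot-v_*|f\big\|_{\Ek}\,dv_*
\le\frac J\omega\|\nu f\|_{\Ek}+C\|f\|_{\Ek}.
\]
Both $|u|$ and $\jp{v'_*}$ are at most $\jp v\jp{v_*}$, so
$|u|\le\jp v^k\jp{v_*}^k\jp{v'_*}^{1-k}$. By the Cauchy--Schwarz inequality
and the exchange of variables,
\[
Z_2\le\Big(\iiint\jp v^{2k}f^2\jp{v_*}^{4k}M_*^2\Big)^{1/2}
\Big(\iiint g^2\jp{v_*}^{2-2k}\Big)^{1/2}\le C\|f\|_{\Ek}.
\]
The lemma follows with $\theta_0=2(1+\varepsilon)J/\omega$, which is less than
$1$ for small $\varepsilon$ by \eqref{e:J}.
\end{proof}

\subsection{Closedness and decomposition of
\texorpdfstring{$\cL_\xi$}{the operator}}

For $R>0$, let $\cA$ be the multiplication by $R\,\mathbf 1_{|v|\le R}$, and
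let $\cB_\xi=\cL_\xi-\cA$. Clearly $\cA\in\Bd(\Ek,E)$.

\begin{lem}\label{l:B}
For $R$ large enough and all $\xi\in\R^d$, the operator $\cB_\xi$ with domain
$\dom(\cE)$ generates a $C^0$-semigroup on $\cE$, and
$\|S_{\cB_\xi}(t)\|_{\Bd(\cE)}\le Ce^{-t}$.
\end{lem}

\begin{proof}
Norms are those of $\cE$. Let $W=\nu+R\,\mathbf 1_{|v|\le R}-1$. Then
$\nu\le W+1$ and $\inf W\ge\min(1,\omega)R-1$. By Lemma~\ref{l:K}, we can fix
$R$ so large that $W\geq1$ and, for some $\theta<1$,
\begin{equation}\label{e:rel}
\|\Kb f\|\le\theta\|Wf\|,\qquad f\in\dom(\cE).
\end{equation}
Put $G=\cB_\xi+1=K-(W+iv\cdot\xi)$ and let $z>0$. By \eqref{e:rel}, the
operator $K(z+W+iv\cdot\xi)^{-1}$ has norm at most $\theta$. Hence
\[
z-G=\big(1-K(z+W+iv\cdot\xi)^{-1}\big)(z+W+iv\cdot\xi)
\]
is an isomorphism from $\dom(\cE)$ onto $\cE$. In particular $G$ is closed.

Given $f_0\in\cE$, define $f_n=z(z-G)^{-1}f_{n-1}$. Taking moduli in
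$(z+W+iv\cdot\xi)f_n=zf_{n-1}+Kf_n$ gives the pointwise inequality
\[
(z+W)|f_n|\le z|f_{n-1}|+\Kb|f_n| .
\]
We sum over $1\le n\le m$. With $F=|f_1|+\dots+|f_m|\in\dom(\cE)$, this yields
\[
z|f_m|+WF\le z|f_0|+\Kb F .
\]
Let $X$ be the norm of the left-hand side. Both terms there are nonnegative,
so $z\|f_m\|\le X$ and $\|WF\|\le X$. By \eqref{e:rel},
$X\le z\|f_0\|+\theta X$. Therefore $\|f_m\|\le(1-\theta)^{-1}\|f_0\|$ for all
$m$ and $z$, and the Hille--Yosida theorem (A2) applies to $G$.
\end{proof}

We fix such an $R$. By (A3), $\cL_\xi=\cB_\xi+\cA$ generates a semigroup on
$\cE$, and is therefore closed. We abbreviate $S_\xi=S_{\cL_\xi}$. The
semigroups on $E$ and on $\Ek$ agree on $\dom(E)$, by uniqueness of classical
solutions in $\Ek$, and hence on $E$.

For $g\in\dom(E)$ and $f(t)=S_\xi(t)g$, \eqref{e:gap} gives the energy
inequality
\begin{equation}\label{e:energy}
\frac d{dt}\|f\|_E^2\le-4\ah\|f^\perp\|_E^2 .
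\end{equation}

\section{The eigenproblem for small \texorpdfstring{$\xi$}{frequencies}}
\label{s:eig}

We use the \emph{bilinear} form $(f,g)=\int fg\,M^{-1}dv$ on $E$. Since $\cL$
is real and self-adjoint,
\begin{equation}\label{e:sym}
(\cL_\xi f,g)=(f,\cL_\xi g),\qquad f,g\in\dom(E).
\end{equation}
We first take $\xi=(r,0,\dots,0)$ with $r\in\R$, and write $\cL_r$, $\cB_r$.

Let $H_0\subset E$ consist of the functions that depend only on $(v_1,|v|)$.
For $1\le\ell\le d-1$, let $H_\ell\subset E$ consist of the functions that are
odd in $v_{\ell+1}$ and even in the other variables among $v_2,\dots,v_d$.
These closed subspaces are mutually orthogonal for $(\cdot,\cdot)$, by parity.
They are preserved by $\Pi$, $\cL$, $\cL^{-1}$ and multiplication by $v_1$,
wherever these are defined. Moreover
\[
\cN\cap H_0=\Span\{M,v_1M,|v|^2M\},\qquad \cN\cap H_\ell=\C\,v_{\ell+1}M .
\]
Computing Gaussian moments, we find that the symmetric operator
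$\Lambda=\Pi v_1$ on $\cN$ satisfies
\begin{equation}\label{e:Lambda}
\begin{gathered}
\Lambda M=v_1M,\qquad\Lambda(v_1M)=\frac{|v|^2}dM,\\
\Lambda(|v|^2M)=(d+2)v_1M,\qquad\Lambda(v_{\ell+1}M)=0 .
\end{gathered}
\end{equation}
So $\cN$ has the real orthogonal basis
\[
\varphi_{\pm1}=\Big(\frac{|v|^2}d\mp cv_1\Big)M,\qquad
\varphi_0=\Big(1-\frac{|v|^2-d}2\Big)M,\qquad
\varphi_{2,\ell}=v_{\ell+1}M,
\]
with $\Lambda\varphi_\alpha=\tau_\alpha\varphi_\alpha$, where
$\tau_{\pm1}=\mp c$ and $\tau_0=\tau_{2,\ell}=0$. The point is that the
eigenvalues of $\Lambda$ are simple within each class $H_0,\dots,H_{d-1}$.

\begin{lem}\label{l:eig}
For $\alpha\in\cI$, there are analytic maps $r\mapsto\lambda_\alpha(r)\in\C$
and $r\mapsto\psi_\alpha(r)\in\dom(E)$, defined near $r=0$, such that
$\psi_\alpha(r)$ lies in the same class as $\varphi_\alpha$ and
\[
\cL_r\psi_\alpha=\lambda_\alpha\psi_\alpha,\qquad
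\psi_\alpha(0)=\varphi_\alpha,\qquad
\lambda_\alpha(r)=-i\tau_\alpha r+\lambda_\alpha^{(2)}r^2+O(r^3),
\]
with $\lambda_\alpha^{(2)}<0$. Furthermore $(\psi_\alpha,\psi_\beta)=0$ for
$\alpha\ne\beta$, and $\lambda_2:=\lambda_{2,\ell}$ does not depend on $\ell$.
\end{lem}

\begin{proof}
Fix $\alpha\in\{-1,0,1,(2,1)\}$ and drop it from the notation. Let $H$ be the
class of $\varphi$, and $Y=\{h\in\dom(E)\cap H:(h,\varphi)=0\}$.

\step{1}{Existence}
We look for $\lambda=r\mu$ and $\psi=\varphi+\Pi h+rh^\perp$ with $h\in Y$.
Then $(\cL_r-\lambda)\psi=r\,\Phi(r,\mu,h)$, where
\[
\Phi(r,\mu,h)=\cL h-(\mu+iv_1)(\varphi+\Pi h+rh^\perp)
\]
is a continuous polynomial map from $\C\times\C\times Y$ to $H$. The function
$q=(v_1-\tau)\varphi$ is real and nonzero, and it lies in $H\cap\cN^\perp$
because $\Lambda\varphi=\tau\varphi$. Thus $\Phi$ vanishes at
$(0,-i\tau,i\cL^{-1}q)$. Its differential in $(\mu,h)$ at this point is
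\[
(m,g)\longmapsto\cL g^\perp-i(v_1-\tau)\Pi g-m\varphi .
\]
The component in $\cN$ of this expression is
$-i(\Lambda-\tau)\Pi g-m\varphi$. It depends only on $(m,\Pi g)$, and does so
bijectively onto $\cN\cap H$, since $\tau$ is a simple eigenvalue of the
symmetric operator $\Lambda$ on that space. Once $(m,\Pi g)$ is known, the
component in $\cN^\perp$ determines $g^\perp$ through $\cL^{-1}$. So the
differential is an isomorphism from $\C\times Y$ onto $H$. The implicit
function theorem (A1) provides analytic $\mu(r)$ and $h(r)$ with $\Phi=0$,
$\mu(0)=-i\tau$ and $h(0)=i\cL^{-1}q$.

\step{2}{The second order coefficient}
Since $v_1\varphi=\tau\varphi+q$, the identity $(\Phi,\varphi)=0$ reads
$(\mu+i\tau)(\varphi,\varphi)+ir(h,q)=0$. By \eqref{e:gap},
\[
\lambda^{(2)}=\mu'(0)=\frac{(\cL^{-1}q,q)}{(\varphi,\varphi)}<0 .
\]

\step{3}{The other shear modes, and orthogonality}
We obtain $\psi_{2,\ell}$ from $\psi_{2,1}$ by exchanging $v_2$ and
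$v_{\ell+1}$, which commutes with $\cL_r$. Functions in different classes are
orthogonal. The three eigenvalues found in $H_0$ are distinct for small
$r\ne0$, so their eigenfunctions are orthogonal by \eqref{e:sym}.
\end{proof}

For small $r$ we have $(\psi_\alpha,\psi_\alpha)\ne0$, since this holds at
$r=0$. The projector of $E$
\[
P(r)g=\sum_{\alpha\in\cI}\frac{(g,\psi_\alpha)}{(\psi_\alpha,\psi_\alpha)}\,
\psi_\alpha
\]
is then analytic in $r$, and $P(0)=\Pi$. We fix $r_0>0$ such that, on a
neighbourhood of $[0,r_0]$, all these objects are defined and
\begin{equation}\label{e:r0}
\re\lambda_\alpha(r)>-\ah,\qquad\|P(r)-\Pi\|_{\Bd(E)}\le\tfrac12 .
\end{equation}

\begin{lem}\label{l:dual}
There are real-analytic maps $r\mapsto\eta_\alpha(r)\in\Ek$ on a neighbourhood
of $[0,r_0]$ such that
\[
\frac{(g,\psi_\alpha)}{(\psi_\alpha,\psi_\alpha)}
=\langle g,\eta_\alpha\rangle_{\Ek},\qquad g\in E .
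\]
\end{lem}

\begin{proof}
As $\re\lambda_\alpha>-1$, Lemma~\ref{l:B} and (A4) show that
$\lambda_\alpha-\cB_r$ is an isomorphism from $\dom(\cE)$ onto $\cE$, in both
spaces. Let $g\in E$ and $h=(\lambda_\alpha-\cB_r)^{-1}g\in\dom(E)$. Then
$g=(\lambda_\alpha-\cL_r)h+\cA h$, and \eqref{e:sym} gives
\[
(g,\psi_\alpha)=\big(\cA(\lambda_\alpha-\cB_r)^{-1}g,\psi_\alpha\big).
\]
The right-hand side is a bounded linear form of $g\in\Ek$, because
$\cA\in\Bd(\Ek,E)$. This form is analytic in $r$. Indeed
$\lambda_\alpha(r)-\cB_0+irv_1$ is analytic with values in
$\Bd(\dom(\Ek),\Ek)$, hence so is its inverse with values in $\Bd(\Ek)$. We
divide by $(\psi_\alpha,\psi_\alpha)$ and apply the Riesz representation
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}, first part]
For $0<|\xi|\le r_0$, let $O$ be the orthogonal matrix with rows
$\txi,C_1(\txi),\dots,C_{d-1}(\txi)$, so that $O\xi=(|\xi|,0,\dots,0)$. Set
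\[
e_\alpha(\xi)=O\psi_\alpha(|\xi|),\qquad f_\alpha(\xi)=O\eta_\alpha(|\xi|),
\]
and define $\cP_j(\xi)$ by the first formula in \eqref{e:repr}.
Lemmas~\ref{l:eig} and \ref{l:dual} give
$\langle\psi_\alpha,\eta_\beta\rangle_{\Ek}=\delta_{\alpha,\beta}$ on
$[0,r_0]$. Together with \eqref{e:rot}, this shows that the $\cP_j(\xi)$ are
projectors satisfying \eqref{e:alg} and \eqref{e:repr}.

The expansion \eqref{e:lambda} is contained in Lemma~\ref{l:eig}. The
expansions \eqref{e:efexp} and \eqref{e:Pexp} are Taylor's formula at $r=0$.
They are uniform in $\txi$ because $O$ is unitary on both spaces. The leading
terms $e_\alpha^{(0)}=O\varphi_\alpha$ are the functions \eqref{e:e0}, and
biorthogonality at $r=0$ shows that $\cP_j^{(0)}(\txi)$ is a projector with
the stated range.

Finally, $\sum_j\cP_j^{(0)}(\txi)$ coincides on $E$ with $OP(0)O^{-1}=\Pi$. It
is thus the bounded extension of $\Pi$ to $\Ek$, which we denote by $\cP(0)$.
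Only \eqref{e:small}, \eqref{e:large} and the identity $\cP(0)=\Pi_{\cL,0}$
remain to be proved. They will follow from the decay of the semigroup.
\end{proof}

\section{Exponential decay of the semigroup}\label{s:dec}

\begin{lem}\label{l:mix}
There is $\bh\in(0,\ah]$ such that $\|S_\xi(t)\|_{\Bd(E)}\le Ce^{-\bh t}$ for
all $|\xi|\ge r_0$ and $t\ge0$.
\end{lem}

\begin{proof}
Norms are those of $E$ and $\Bd(E)$. Let $U(t)$ be the multiplication by
$e^{-itv\cdot\xi}$.

\step{1}{Free transport}
In a basis of $\cN$, the entries of $\Pi U(t)\Pi$ are Fourier transforms of
polynomials times $M$, evaluated at $t\xi$. They tend to $0$ as
$t|\xi|\to\infty$, so there is $T>0$ such that
\begin{equation}\label{e:mix}
\|\Pi U(t)\Pi\|\le\tfrac12,\qquad t\ge T,\quad|\xi|\ge r_0 .
\end{equation}
For $g\in\dom(E)$ and $\varphi\in\cN$, we have
\[
|\langle U(t)\cL g,\varphi\rangle_E|
=|\langle g^\perp,\cL U(-t)\varphi\rangle_E|
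\le\|g^\perp\|\big(\|\nu\varphi\|+\|K\|\|\varphi\|\big).
\]
As $\cN$ has finite dimension, there is $C_0$, independent of $t$ and $\xi$,
such that
\begin{equation}\label{e:UL}
\|\Pi U(t)\cL g\|\le C_0\|g^\perp\| .
\end{equation}

\step{2}{Loss of norm on $[0,3T]$}
Let $g\in\dom(E)$ with $\|g\|=1$. Put $f(t)=S_\xi(t)g$ and
$\delta=1-\|f(3T)\|^2$. By \eqref{e:energy}, $\|f(t)\|$ is nonincreasing and
\[
N:=\int_0^{3T}\|f^\perp(t)\|\,dt\le\Big(\frac{3T\delta}{4\ah}\Big)^{1/2}.
\]
For $s\in[0,T]$ and $t\in[2T,3T]$, Duhamel's formula for free transport reads
\[
f(t)=U(t-s)f(s)+\int_s^tU(t-t')\cL f(t')\,dt' .
\]
Applying $\Pi$ and using \eqref{e:mix} and \eqref{e:UL}, we get
$\|\Pi f(t)\|\le\frac12+\|f^\perp(s)\|+C_0N$. Hence
\[
\|f(3T)\|\le\|f(t)\|\le\tfrac12+\|f^\perp(s)\|+\|f^\perp(t)\|+C_0N .
\]
Averaging in $s$ and $t$ gives
\[
1-\sqrt\delta\le\sqrt{1-\delta}\le\tfrac12+(T^{-1}+C_0)N
\le\tfrac12+C_1\sqrt\delta,
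\]
where $C_1=(T^{-1}+C_0)(3T/4\ah)^{1/2}$. Thus
$\delta\ge\delta_0:=(2+2C_1)^{-2}$. By density,
$\|S_\xi(3T)\|\le\sqrt{1-\delta_0}<1$. Since $S_\xi$ is a contraction
semigroup, the lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sg} and end of the proof of
Theorem~\ref{t:spec}]
Let $\cP(\xi)=\sum_j\cP_j(\xi)$ for $0<|\xi|\le r_0$, and recall that $\cP(0)$
extends $\Pi$. These projectors are bounded on $\cE$ uniformly in $\xi$. By
\eqref{e:sym}, $(S_\xi(t)g,e_\alpha)=e^{t\lambda_\alpha}(g,e_\alpha)$ for
$g\in\dom(E)$. By density, we obtain in both spaces
\begin{equation}\label{e:comm}
\cP_j(\xi)S_\xi(t)=S_\xi(t)\cP_j(\xi)=e^{t\lambda_j(|\xi|)}\cP_j(\xi),
\end{equation}
and likewise $\cP(0)S_0(t)=S_0(t)\cP(0)=\cP(0)$.

\step{1}{Small $\xi$ in the Gaussian space}
Let $|\xi|\le r_0$, $g\in\dom(E)$ and $f(t)=S_\xi(t)(1-\cP(\xi))g$. Then
$\cP(\xi)f=0$, so \eqref{e:r0} and rotation invariance give
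\[
\|\Pi f\|_E=\|(\Pi-\cP(\xi))f\|_E\le\tfrac12\|f\|_E .
\]
Thus $\|f^\perp\|_E^2\ge\frac12\|f\|_E^2$, and \eqref{e:energy} yields
\begin{equation}\label{e:low}
\|S_\xi(t)(1-\cP(\xi))\|_{\Bd(E)}\le Ce^{-\ah t}.
\end{equation}

\step{2}{The polynomial space}
We treat two cases together: $(P,\rho)=(\cP(\xi),\ah)$ with $|\xi|\le r_0$,
and $(P,\rho)=(0,\bh)$ with $|\xi|\ge r_0$. Let $V(t)=(1-P)S_\xi(t)$. By
\eqref{e:low} and Lemma~\ref{l:mix}, $\|V(t)\|_{\Bd(E)}\le Ce^{-\rho t}$.
Applying $1-P$ to Duhamel's formula (A3) in $\Ek$ gives
\[
V(t)=(1-P)S_{\cB_\xi}(t)+\int_0^tV(t-s)\,\cA\,S_{\cB_\xi}(s)\,ds .
\]
Since $\cA$ maps $\Ek$ to $E$, only the bound on $V$ in $E$ is needed under
the integral. By Lemma~\ref{l:B} and $\rho\le1/2$,
\begin{equation}\label{e:V}
\|V(t)\|_{\Bd(\Ek)}\le Ce^{-t}+C\int_0^te^{-\rho(t-s)}e^{-s}\,ds
\le Ce^{-\rho t}.
\end{equation}

\step{3}{The spectrum}
For $|\xi|\ge r_0$, we now have $\|S_\xi(t)\|_{\Bd(\cE)}\le Ce^{-\bh t}$ in
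both spaces, and \eqref{e:large} follows from (A4).

For $|\xi|\le r_0$, the space $\cE$ is the direct sum of the range and the
kernel of $\cP(\xi)$, and both are invariant under $S_\xi$. On the kernel,
$\cL_\xi$ has no spectrum in $\Delta_{-\ah}$, by \eqref{e:low}, \eqref{e:V}
and (A4). The range has dimension $d+2$, and there $\cL_\xi$ is diagonal with
eigenvalues $\lambda_j(|\xi|)\in\Delta_{-\ah}$. By (A5), this proves
\eqref{e:small} and shows that $\cP(\xi)$ is the sum of the spectral
projectors of these eigenvalues. For $\xi=0$ we get $\cP(0)=\Pi_{\cL,0}$,
which is \eqref{e:sum}. Theorem~\ref{t:spec} is proved.

We also see that $\cP(\xi)$ does not depend on the vectors $C_\ell$. Neither
do $\cP_0(\xi)$ and $\cP_{\pm1}(\xi)$, since $\psi_0,\psi_{\pm1}\in H_0$. The
same is therefore true of $\cP_2(\xi)$.

\step{4}{The remainder}
Set $\cV(t,\xi)=S_\xi(t)(1-\cP(\xi))$ for $|\xi|\le r_0$, and
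$\cV(t,\xi)=S_\xi(t)$ otherwise. The splitting in Theorem~\ref{t:sg} and the
relations $\cP_j\cV=\cV\cP_j=0$ follow from \eqref{e:comm} and \eqref{e:alg}.
The decay estimate holds with $\gamma=\bh/2$, by Lemma~\ref{l:mix},
\eqref{e:low} and \eqref{e:V}.
\end{proof}

\appendix
\section{Standard tools}

All spaces below are complex Banach spaces.

\subsection*{Implicit functions}
\begin{itemize}
\item[(A1)] Let $\Phi:\C\times X\to Z$ be analytic, with $\Phi(0,x_0)=0$ and
$D_x\Phi(0,x_0)$ an isomorphism. Then there is an analytic map
$r\mapsto x(r)$, defined near $0$, such that $x(0)=x_0$ and $\Phi(r,x(r))=0$.
See \cite[Section 10.2]{Die}.
\end{itemize}

\subsection*{Semigroup theory}
\begin{itemize}
\item[(A2)] Let $G$ be closed and densely defined. If every $z>0$ is in its
resolvent set and $\|z^m(z-G)^{-m}\|\le C$ for all $m\ge1$, then $G$ generates
a $C^0$-semigroup bounded by $C$. See \cite[Theorem II.3.8]{EN}.
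\item[(A3)] If $G$ is a generator and $A$ is bounded, then $G+A$ is a
generator with the same domain, and in the strong sense
\[
S_{G+A}(t)=S_G(t)+\int_0^tS_{G+A}(t-s)AS_G(s)\,ds .
\]
See \cite[Section III.1]{EN}.
\item[(A4)] If $\|S_G(t)\|\le Ce^{-\rho t}$ for all $t\ge0$, then
$\Sigma(G)\cap\Delta_{-\rho}=\emptyset$. See \cite[Theorem II.1.10]{EN}.
\item[(A5)] If a bounded projector commutes with $S_G$, then $S_G$, $G$ and
the resolvent of $G$ are the direct sums of their parts in the range and in
the kernel of this projector. In particular $\Sigma(G)$ is the union of the
spectra of the two parts. See \cite[Section II.2.3]{EN} and
\cite[Section III.5.6]{Kato}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani and B.~Wennberg.
Entropy dissipation and long-range interactions.
\emph{Arch. Ration. Mech. Anal.}, 152:327--355, 2000.

\bibitem{AC} R.~Alonso and E.~Carneiro.
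Estimates for the Boltzmann collision operator via radial symmetry and Fourier
transform. \emph{Adv. Math.}, 223:511--528, 2010.

\bibitem{AR} W.~Arendt and A.~Rhandi.
Perturbation of positive semigroups. \emph{Arch. Math.}, 56:107--119, 1991.

\bibitem{BM} C.~Baranger and C.~Mouhot.
Explicit spectral gap estimates for the linearized Boltzmann and Landau
operators with hard potentials. \emph{Rev. Mat. Iberoam.}, 21:819--841, 2005.

\bibitem{BU} C.~Bardos and S.~Ukai.
The classical incompressible Navier--Stokes limit of the Boltzmann equation.
\emph{Math. Models Methods Appl. Sci.}, 1:235--257, 1991.

\bibitem{BKM} \'E.~Bouin, L.~Kanzler and C.~Mouhot.
Quantitative fluid approximation in fractional regimes of transport equations
with more invariants. arXiv:2405.05943, 2024.

\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz.
Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.}, 8:321--340, 1971.

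\bibitem{Die} J.~Dieudonn\'e.
\emph{Foundations of Modern Analysis}. Academic Press, 1960.

\bibitem{EP} R.~Ellis and M.~Pinsky.
The first and second fluid approximations to the linearized Boltzmann
equation. \emph{J. Math. Pures Appl.}, 54:125--156, 1975.

\bibitem{EN} K.-J.~Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{GT} I.~Gallagher and I.~Tristani.
On the convergence of smooth solutions from Boltzmann to Navier--Stokes.
\emph{Ann. H. Lebesgue}, 3:561--614, 2020.

\bibitem{Ger} P.~Gervais.
Spectral study of the linearized Boltzmann operator in $L^2$ spaces with
polynomial and Gaussian weights. arXiv:2010.10339, 2020.

\bibitem{GL} P.~Gervais and B.~Lods.
Hydrodynamic limits for kinetic equations preserving mass, momentum and
energy: a spectral and unified approach in the presence of a spectral gap.
arXiv:2304.11698, 2023.

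\bibitem{Grad} H.~Grad.
Asymptotic theory of the Boltzmann equation II. In \emph{Rarefied Gas
Dynamics}, Vol.~I. Academic Press, 1963.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot.
Factorization of non-symmetric operators and exponential $H$-theorem.
\emph{M\'em. Soc. Math. Fr.}, 153, 2017.

\bibitem{HKL} D.~Han-Kwan and M.~L\'eautaud.
Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium.
\emph{Ann. PDE}, 1, 2015.

\bibitem{Har} A.~Haraux.
Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre
en temps. \emph{Portugal. Math.}, 46:245--258, 1989.

\bibitem{Hil} D.~Hilbert.
Begr\"undung der kinetischen Gastheorie. \emph{Math. Ann.}, 72:562--577, 1912.

\bibitem{Kato} T.~Kato.
\emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{Mou1} C.~Mouhot.
Explicit coercivity estimates for the linearized Boltzmann and Landau
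operators. \emph{Comm. Partial Differential Equations}, 31:1321--1348, 2006.

\bibitem{Mou2} C.~Mouhot.
Rate of convergence to equilibrium for the spatially homogeneous Boltzmann
equation with hard potentials. \emph{Comm. Math. Phys.}, 261:629--672, 2006.

\bibitem{UY} S.~Ukai and T.~Yang.
\emph{Mathematical Theory of Boltzmann Equation}. Lecture Notes Series no.~8,
Liu Bie Ju Center for Mathematical Sciences, City University of Hong Kong.

\bibitem{YY} T.~Yang and H.~Yu.
Spectrum analysis of some kinetic equations.
\emph{Arch. Ration. Mech. Anal.}, 222:731--768, 2016.

\end{thebibliography}

\end{document}
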